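\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\a{\alpha}
\def\veps{\varepsilon}
\def\vphi{\varphi}
\def\CS{\mathcal{S}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\DeclareMathOperator*{\mlim}{m-lim}
\DeclareMathOperator{\Var}{Var}

\title{Weak convergence of solutions of one-dimensional kinetic equations:
a counterexample and a short proof of a corrected characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
According to a theorem of Perversi and Regazzini, the solution of a general
Kac-like equation of index $\a\le2$ can converge weakly only if $x^\a$ times
the tail of the symmetrized initial datum has a finite limit. This paper shows
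that the theorem is false, already for the inelastic Kac model, and gives a
short proof of a corrected one. Under the usual non-criticality assumption, for
$\a<2$ the limit has to be replaced by a limit of moving averages, while for
$\a=2$ the original conclusion holds. The corrected condition leads to necessary
and sufficient criteria for positive and for rotation-invariant collision rules.
The proofs rest on a comparison with the linearized equation.
\end{abstract}

\section{Introduction}

Kac's caricature of a Maxwellian gas, its inelastic version \cite{PT} and
several models of wealth exchange are instances of a single equation, for which
sufficient conditions for relaxation to equilibrium were found in \cite{BLM}.
Necessary conditions are harder to obtain. For the Kac equation, the initial
energy must be finite \cite{GR08}. For the inelastic Kac model, a bound on the
lower limit of the normalized tail was proved in \cite{BLR}. Complete answers
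were then stated in \cite{GR12} for that model, and in \cite{PR} for the general
equation. The present paper re-examines these answers.

In the general model, a collision between velocities $v$ and $v_*$ turns $v$
into $Lv+Rv_*$, where $(L,R)$ is a random vector with law $\tau$. The
characteristic function $\vphi_t$ of the velocity distribution $\mu_t$ solves
\begin{equation}\label{eq}
\partial_t\vphi_t(\xi)+\vphi_t(\xi)=\E[\vphi_t(L\xi)\vphi_t(R\xi)]
\qquad(t\ge0,\ \xi\in\R).
\end{equation}
With $\CS(z):=\E(|L|^z+|R|^z)-1$, the following hypotheses come into play.
\begin{itemize}
\item[(H1)] $\tau$ has continuous marginals, and $\CS$ has a smallest positive
zero $\a$.
\item[(H2)] $\CS(p)<0$ for some $p>0$.
\item[(H3)] The support of $\tau$ contains the curve $|x|^\a+|y|^\a=1$.
\end{itemize}
All three hold for the inelastic Kac model of index $\a\in(0,2)$, in which
$L=\cos\theta\,|\cos\theta|^{2/\a-1}$ and $R=\sin\theta\,|\sin\theta|^{2/\a-1}$
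with $\theta$ uniform on $[0,2\pi)$. Let $F_0^*$ be the distribution function of
the symmetrized initial datum $\mu_0^*$, so that
$2[1-F_0^*(x)]=\mu_0\{|v|>x\}$ for $x>0$. The main theorem of \cite{PR}
(Theorem 2.2 there) asserts that, under (H1) and (H3) with $\a\le2$, weak
convergence of $\mu_t$ as $t\to+\infty$ implies that
\begin{equation}\label{claim}
\lim_{x\to+\infty}x^\a[1-F_0^*(x)]\quad\text{exists and is finite.}
\end{equation}

\emph{This assertion is false, so it cannot be proved at its stated strength.}
For $\a<2$ it fails for every $\tau$ satisfying (H1)--(H2), by Theorem
\ref{ThA} below, which also contradicts the necessity part of Theorem 1 in
\cite{GR12}. For $\a=2$ it is true under (H2), and can fail otherwise. The
reason for the failure when $\a<2$ is that, at time $t$, the equation reads the
tail of $\mu_0$ at a random scale whose logarithm has fluctuations of order
$\sqrt t$. Faster oscillations of the tail are averaged out.

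What is proved instead is that, under (H1)--(H2), the limit in \eqref{claim}
exists in the sense of these averages. For the two classes of models
characterized in \cite{PR}, the corrected tail conditions, together with a
centring condition, are also sufficient. The argument uses neither the
Skorokhod representation, nor the construction of special trees, nor (H3), and
it does not rely on any result of \cite{PR}. The critical case, in which (H2)
fails, is not characterized here. It is implicitly excluded in \cite{PR} as
well, where the identity $\E M=1$ recalled below is taken for granted.

Several ingredients come from earlier work. Comparison with the linearized
collision operator is the basis of the theory in \cite{BCG}. The random walk
attached to the weights is a standard tool for smoothing transforms \cite{DL},
and a priori bounds with a role similar to that of Lemma \ref{L1} are known for
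their fixed points \cite{AM}. The link between random-walk means and moving
averages of length $\sqrt r$ is classical in summability theory
\cite{Bingham,BT}; Lemma \ref{L3} is a version of it, proved here in full. The
counterexample is modelled on L\'evy's semistable laws.

Section \ref{sec2} recalls the representation of the solution and states the
results, which are proved in Section \ref{sec3} from three lemmas. Appendix
\ref{appA} proves the lemmas, and Appendix \ref{appB} collects further examples.

\section{Preliminaries and main results}\label{sec2}

Hypothesis (H1) is in force throughout. Since $\CS$ is convex and $\CS(0)=1$,
it is positive on $[0,\a)$. Under (H2) it is negative on an interval to the
right of $\a$, and $\CS'(\a)<0$. In that case one fixes $p$ such that
\begin{equation}\label{p}
\CS(p)<0,\qquad \a<p<2\a,\qquad p<1\ \text{if }\a<1,\qquad p<2\ \text{if }\a<2.
\end{equation}
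Continuity of the marginals gives $LR\ne0$ almost surely, and
\begin{equation}\label{nonlattice}
\Re\,\CS(\a+i\theta)<0\qquad(\theta\in\R,\ \theta\neq0).
\end{equation}
The letter $C$ denotes finite constants which do not depend on $t$ or $\xi$.

\subsection{Probabilistic representation and linearization}

Start with one particle of weight $1$. After an exponential time of mean one, a
particle of weight $\beta$ is replaced by two particles of weights $\beta L$ and
$\beta R$. All lifetimes and all copies of $(L,R)$ are independent. Let
$\beta_1(s),\dots,\beta_{\nu_s}(s)$ be the weights present at time $s$. Then
\begin{equation}\label{rep}
\vphi_{t+s}(\xi)=\E\prod_{j}\vphi_t(\beta_j(s)\xi)\qquad(s,t\ge0).
\end{equation}
Indeed, conditioning on the first split shows that the right-hand side solves
\eqref{eq} as a function of $s$, and bounded solutions are unique by Gronwall's
lemma. Equivalently, $\mu_{t+s}$ is the law of $\sum_j\beta_j(s)X_j$, where the
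$X_j$ are independent, have law $\mu_t$, and are independent of the weights.
This is the representation of \cite{BLM}, in the form used in \cite{BBM}.

Put $Af(\xi):=\E[f(L\xi)+f(R\xi)]$. A given particle of generation $n$ is alive
at time $t$ with probability $e^{-t}t^n/n!$, independently of its weight. Hence
\begin{equation}\label{T}
T_tf(\xi):=\E\sum_jf(\beta_j(t)\xi)
=e^{-t}\sum_{n\ge0}\frac{t^n}{n!}A^nf(\xi).
\end{equation}
Thus $T_t=e^{t(A-1)}$ is a positive semigroup, $\E\nu_t=e^t$, and
\begin{equation}\label{eigen}
T_t|\xi|^z=e^{t\CS(z)}|\xi|^z\qquad\text{whenever }\Re z>0,\ \CS(\Re z)<+\infty.
\end{equation}
The non-negative martingale $M_t:=\sum_j|\beta_j(t)|^\a$ converges almost surely
to some $M$. Under (H2) one has $\E M=1$ by \cite[Lemma 3.1]{BLM}; this fact is
needed only for $\a=2$.

The central object is the solution of the linearized equation,
\[
w_t(\xi):=T_t(1-\vphi_0)(\xi)=\int_\R(1-e^{i\xi x})\,\Pi_t(dx),
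\qquad
\Pi_t(B):=\E\sum_j\mu_0\{v:\beta_j(t)v\in B\}.
\]
Note that $\Re w_t\ge0$, and that $e^{-w_t}$ is the characteristic function of a
compound Poisson law.

\subsection{Statement of the results}

The first theorem disproves the necessity of \eqref{claim}.

\begin{theorem}\label{ThA}
Assume {\rm(H1)--(H2)} with $\a<2$. Let $\mu_0$ be the symmetric law with
\[
\mu_0\{|v|>x\}=x^{-\a}(1+\veps\sin\log x)\quad(x\ge1),
\qquad\veps:=\frac{\a}{1+\a}.
\]
Then $\mu_t$ converges weakly, although \eqref{claim} fails.
\end{theorem}
\begin{proof}See Subsection \ref{pA}.\end{proof}

To state the correct condition, say that a function $\rho\ge0$ has \emph{mean
limit} $c\in[0,+\infty)$, in symbols $\mlim\rho(x)=c$, if
\[
\lim_{r\to+\infty}\frac1{a\sqrt r}\int_r^{r+a\sqrt r}\rho(e^s)\,ds=c
\qquad\text{for every }a>0.
\]
A finite ordinary limit at $+\infty$ is also a mean limit. Write
$m_{0,i}:=\int x^i\mu_0(dx)$.

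\begin{theorem}\label{ThB}
Assume {\rm(H1)--(H2)} with $\a\le2$, and let $\mu_t$ converge weakly to a
probability measure.
\begin{itemize}
\item[(i)] If $\a<2$, then $x^\a[1-F_0^*(x)]$ has a finite mean limit.
\item[(ii)] If $\a=2$, then $m_{0,2}<+\infty$, so that \eqref{claim} holds with
limit $0$.
\end{itemize}
\end{theorem}
\begin{proof}See Subsection \ref{pB}.\end{proof}

\begin{remark}
Put $h(s):=e^{\a s}[1-F_0^*(e^s)]$. In the setting of (i), the definition of
mean limit shows at once that \eqref{claim} holds if and only if
\[
\lim_{a\downarrow0}\ \limsup_{r\to+\infty}\
\sup_{r\le s\le r+a\sqrt r}|h(s)-h(r)|=0.
\]
This is therefore exactly the hypothesis missing from \cite{PR}. Conclusion
\eqref{claim} also holds if $h$ is eventually monotone. In general $h$ has a
finite lower limit, as in \cite{BLR}, but need not be bounded (Appendix
\ref{appB}).
\end{remark}

\begin{remark}
The argument of \cite{PR} breaks down in the last paragraph of its Appendix A.2.
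There, certain compact sets $A_n$ are shown to have a common point, and it is
inferred that $\hat Y^{-1}(\bigcap_nA_n)\neq\emptyset$ for a random element
$\hat Y$. Nothing forces the range of $\hat Y$ to meet the intersection. Nor
would such a sample point have to lie in the almost sure set on which the
conditions of the central limit theorem were obtained.
\end{remark}

The next two theorems show that Theorem \ref{ThB} is sharp. They replace
Theorems 2.4 and 2.5 of \cite{PR}. The first involves the condition
\begin{equation}\label{M}
\mlim x^\a\mu_0(-\infty,-x)=c_1,\qquad\mlim x^\a\mu_0(x,+\infty)=c_2
\end{equation}
for some $c_1,c_2\in[0,+\infty)$, and the measure $\Pi$ on $\R\setminus\{0\}$
with $\Pi(-\infty,-x)=c_1x^{-\a}$ and $\Pi(x,+\infty)=c_2x^{-\a}$ for $x>0$.

\begin{theorem}\label{ThC}
Assume {\rm(H1)--(H2)} with $\a\le2$, and $L,R>0$ almost surely. Then $\mu_t$
converges weakly to a probability measure if and only if
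\begin{itemize}
\item for $\a<1$: \eqref{M} holds;
\item for $\a=1$: \eqref{M} holds and $b_t:=\int\sin x\,\Pi_t(dx)$ has a finite
limit $b$ (this forces $c_1=c_2$);
\item for $1<\a<2$: \eqref{M} holds and $m_{0,1}=0$;
\item for $\a=2$: $m_{0,2}<+\infty$ and $m_{0,1}=0$.
\end{itemize}
The limit has characteristic function $\E e^{-Mw(\xi)}$, where, in the four
cases, $w(\xi)$ equals
\[
\int(1-e^{i\xi x})\Pi(dx),\qquad \pi c_1|\xi|-ib\xi,\qquad
\int(1-e^{i\xi x}+i\xi x)\Pi(dx),\qquad \tfrac12m_{0,2}\xi^2.
\]
\end{theorem}
\begin{proof}See Subsection \ref{pC}.\end{proof}

\begin{theorem}\label{ThD}
Assume {\rm(H1)--(H2)} with $\a\le2$, and let $\tau$ be invariant under the
rotation by $\pi/2$. Then $\mu_t$ converges weakly to a probability measure if
and only if $x^\a[1-F_0^*(x)]$ has a finite mean limit (when $\a<2$) or
$m_{0,2}<+\infty$ (when $\a=2$).
\end{theorem}
\begin{proof}See Subsection \ref{pD}.\end{proof}

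Finally, Theorem 2.1 of \cite{PR}, on $\a>2$, is correct. It is contained in
the following statement, which needs neither (H2) nor (H3).

\begin{theorem}\label{ThE}
Assume {\rm(H1)} with $\a>2$. Then $\mu_t$ converges weakly to a probability
measure if and only if $\mu_0=\delta_{x_0}$ for some $x_0$ with $x_0(L+R-1)=0$
almost surely. In that case $\mu_t=\mu_0$ for all $t$.
\end{theorem}
\begin{proof}See Subsection \ref{pE}.\end{proof}

\section{Proofs}\label{sec3}

The three lemmas below are proved in Appendix \ref{appA}. The first turns
convergence into moment bounds.

\begin{lemma}\label{L1}
If $\mu_t$ converges weakly to a probability measure, then
$\sup_t\int|v|^\gamma\mu_t(dv)<+\infty$ for every $\gamma\in(0,\a)$.
\end{lemma}

The second removes the nonlinearity. It refers to the condition
\begin{equation}\label{W}
w_t\text{ converges pointwise to some }w,\quad\text{and}\quad
\sup_t|w_t(\xi)|\le C(|\xi|^{p/2}+|\xi|^p).
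\end{equation}

\begin{lemma}\label{L2}
Assume {\rm(H2)}.
\begin{itemize}
\item[(i)] If $\a<2$ and $\mu_t$ converges weakly to a probability measure, then
\eqref{W} holds.
\item[(ii)] If \eqref{W} holds, then $\mu_t$ converges weakly to the probability
measure with characteristic function
$\lim_{s\to+\infty}\E\exp\{-\sum_jw(\beta_j(s)\xi)\}$.
\end{itemize}
\end{lemma}

The third solves the linear problem.

\begin{lemma}\label{L3}
Assume {\rm(H2)}. Let $G:(0,+\infty)\to[0,1]$ be non-increasing and put
$G_t(x):=\E\sum_jG(x/|\beta_j(t)|)$. For $c\in[0,+\infty)$ the following are
equivalent:
\begin{itemize}
\item[(a)] $\lim_tx^\a G_t(x)=c$ for some $x>0$;
\item[(b)] $\lim_tx^\a G_t(x)=c$ for every $x>0$;
\item[(c)] $\mlim x^\a G(x)=c$.
\end{itemize}
If they hold, then $G_t(x)\le Cx^{-\a}(1+|\log x|)$ for all $t\ge0$ and $x>0$.
\end{lemma}

\subsection{Proof of Theorem \ref{ThA}}\label{pA}

On $(1,+\infty)$, the derivative of the prescribed tail is $-f$, where
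\[
f(x):=x^{-\a-1}(\a+\veps\a\sin\log x-\veps\cos\log x)
=\a x^{-\a-1}+\Re\big(\veps(i\a-1)x^{-\a-i-1}\big).
\]
One has $0\le f(x)\le2\a x^{-\a-1}$ for all $x>0$, so $\mu_0$ is well defined.
Clearly \eqref{claim} fails. For $0<\Re z<2$, the integral
$\int_0^\infty(1-\cos\xi x)x^{-z-1}dx$ is a constant multiple of $|\xi|^z$.
Hence there are $k>0$ and $\zeta\in\mathbb C$ such that
\begin{equation}\label{expansion}
1-\vphi_0(\xi)=k|\xi|^\a+\Re(\zeta|\xi|^{\a+i})-r(\xi),\qquad
r(\xi):=\int_0^1(1-\cos\xi x)f(x)\,dx.
\end{equation}
Since $\a<p<2$, one has $0\le r(\xi)\le C|\xi|^p$. By \eqref{eigen},
\[
|w_t(\xi)-k|\xi|^\a|\le|\zeta|e^{t\Re\CS(\a+i)}|\xi|^\a+Ce^{t\CS(p)}|\xi|^p.
\]
Both exponents are negative, by \eqref{p} and \eqref{nonlattice}. So \eqref{W}
holds with $w=k|\xi|^\a$, and Lemma \ref{L2}(ii) gives
$\vphi_t(\xi)\to\E e^{-kM|\xi|^\a}$. \qed

\begin{remark}
For the inelastic Kac model the counterexample can be checked without any of
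the lemmas. There $M_t\equiv1$ and $\CS(2\a)<0$. Put
$Z_t:=\sum_j|\beta_j(t)|^{\a+i}$ and $y(t):=\E|Z_t|^2$. Conditioning on the
first split gives
\[
y'=\CS(2\a)\,y+2\,\Re\E\big[|L|^{\a+i}|R|^{\a-i}\big]\,e^{2t\Re\CS(\a+i)},
\]
so $y(t)\to0$. Also $\E\sum_j|\beta_j(t)|^p\to0$. By \eqref{expansion},
$\sum_j[1-\vphi_0(\beta_j(t)\xi)]\to k|\xi|^\a$ in probability. The terms are
non-negative and their maximum tends to $0$ in probability. Thus \eqref{rep}
yields $\vphi_t(\xi)\to e^{-k|\xi|^\a}$.
\end{remark}

\subsection{Proof of Theorem \ref{ThB}}\label{pB}

(i) By Lemma \ref{L2}(i), $e^{-w_t}$ converges to $e^{-w}$, which is continuous
at $0$. So the corresponding compound Poisson laws converge weakly. When
infinitely divisible laws converge weakly, the limit is infinitely divisible,
and the L\'evy measures converge against every bounded continuous function
vanishing near $0$ \cite[Theorem 8.7]{Sato}. Therefore $\Pi_t(x,+\infty)$ and
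$\Pi_t(-\infty,-x)$ have finite limits for all but countably many $x>0$. Their
sum is $G_t(x)$ for $G(x):=\mu_0\{|v|>x\}$, and the implication
(a)$\Rightarrow$(c) of Lemma \ref{L3} gives the result.

(ii) Suppose $m_{0,2}=+\infty$. By Fatou's lemma,
$(1-|\vphi_0(\xi)|^2)/\xi^2\to+\infty$ as $\xi\to0$. Hence, for each $K>0$, one
has $|\vphi_0(\xi)|\le e^{-K\xi^2}$ in a neighbourhood of $0$. Moreover
$\max_j|\beta_j(t)|\to0$ in probability, because $\E\sum_j|\beta_j(t)|^p\to0$.
By \eqref{rep}, the limit $\vphi_\infty$ satisfies
$|\vphi_\infty(\xi)|\le\E e^{-K\xi^2M}$ for all $\xi$ and $K$. Thus
$|\vphi_\infty(\xi)|\le\P\{M=0\}<1$ for $\xi\ne0$, which contradicts continuity
at $0$. \qed

\subsection{Proof of Theorem \ref{ThC}}\label{pC}

\emph{Necessity.} The weights are positive, so $\Pi_t(x,+\infty)=G_t(x)$ for
$G(x):=\mu_0(x,+\infty)$, and likewise for the left tail. For $\a<2$, the proof
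of Theorem \ref{ThB}(i) thus gives \eqref{M}, and $b_t=-\Im w_t(1)$ converges by
Lemma \ref{L2}(i). For $\a>1$, the mean $e^{t\CS(1)}m_{0,1}$ of $\mu_t$ is
bounded by Lemma \ref{L1}, while $\CS(1)>0$. Hence $m_{0,1}=0$. For $\a=2$,
Theorem \ref{ThB}(ii) gives $m_{0,2}<+\infty$.

\emph{Sufficiency.} It is enough to verify \eqref{W} with the stated $w$.
Indeed, $w(\beta\xi)=\beta^\a w(\xi)$ for $\beta>0$, so the limit in Lemma
\ref{L2}(ii) is then $\E e^{-Mw(\xi)}$.

If $\a=2$, then $|1-\vphi_0(\xi)|\le m_{0,2}\xi^2/2$ and, for each $\veps>0$,
\[
|1-\vphi_0(\xi)-m_{0,2}\xi^2/2|\le\veps\xi^2+C_\veps|\xi|^p.
\]
Applying $T_t$ and using \eqref{eigen}, one gets \eqref{W}.

If $\a<2$, let $\chi(x)$ be $0$, $\sin x$ or $x$ according as $\a<1$, $\a=1$ or
$\a>1$. Put $K_\xi(x):=1-e^{i\xi x}+i\xi\chi(x)$, so that
\[
w_t(\xi)=\int K_\xi\,d\Pi_t-i\xi\int\chi\,d\Pi_t.
\]
The last integral vanishes if $\a\ne1$. If $\a=1$ it equals $b_t$, which is
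bounded and convergent. Let $\gamma:=p/2$ if $\a\le1$, and $\gamma:=1$ if
$\a>1$. Then $\gamma<\a<p$, and \eqref{p} gives
\[
|K_\xi(x)|\le C(|\xi|^{p/2}+|\xi|^p)\min(|x|^\gamma,|x|^p).
\]
By Lemma \ref{L3}, both tails of $\Pi_t$ converge to those of $\Pi$ and are at
most $Cx^{-\a}(1+|\log x|)$. So the integrals of $\min(|x|^\gamma,|x|^p)$ against
$\Pi_t$ are bounded, and the contributions of small and of large $|x|$ are
uniformly negligible. Hence $\int K_\xi\,d\Pi_t\to\int K_\xi\,d\Pi$, and
\eqref{W} holds.

It remains to identify $w$ for $\a=1$. Frullani's integral gives
\[
w(\xi)=\tfrac\pi2(c_1+c_2)|\xi|-ib\xi+i(c_2-c_1)\xi\log|\xi|.
\]
By dominated convergence, $T_sw=\lim_tw_{t+s}=w$. Now $T_s$ fixes $|\xi|$ and
$\xi$, and maps $\xi\log|\xi|$ to $\xi\log|\xi|+s\CS'(1)\xi$. Since $\CS'(1)<0$,
it follows that $c_1=c_2$. \qed

\subsection{Proof of Theorem \ref{ThD}}\label{pD}

Averaging over the four rotations of $(L,R)$ shows that the right-hand side of
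\eqref{eq} equals $\E[\Re\vphi_t(|L|\xi)\,\Re\vphi_t(|R|\xi)]$. Hence
$\Im\vphi_t=e^{-t}\Im\vphi_0$, while $\Re\vphi_t$ solves \eqref{eq} for
$(|L|,|R|)$ with initial datum $\mu_0^*$. Apply Theorem \ref{ThC} to this
solution. The centring conditions hold by symmetry; for $\a>1$ the first moment
exists under \eqref{M}, by the bound of Lemma \ref{L3} at $t=0$. \qed

\subsection{Proof of Theorem \ref{ThE}}\label{pE}

If $\mu_t$ converges, then $\Var(\mu_t)$ is bounded, by Lemma \ref{L1}.
Conditioning on the weights gives $\Var(\mu_{t+s})\ge e^{s\CS(2)}\Var(\mu_t)$,
and $\CS(2)>0$. Hence every $\mu_t$ is a point mass. Since
$\mu_t\ge e^{-t}\mu_0$, they are all equal to the same $\delta_{x_0}$. Finally,
$\delta_{x_0}$ is stationary if and only if $(L+R)x_0=x_0$ almost surely. \qed

\appendix
\section{Proofs of the three lemmas}\label{appA}

\subsection{Proof of Lemma \ref{L1}}

Fix $0<\gamma<\lambda<\a$, and let $N_s(a)$ be the number of indices $j$ with
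$|\beta_j(s)|\ge2a$. Since $\min(x,1)^\lambda\ge x^\lambda-x^\a$ for $x\ge0$,
\[
\int_0^1\lambda a^{\lambda-1}\E N_s(a)\,da
=\E\sum_j\min\Big(\frac{|\beta_j(s)|}2,1\Big)^\lambda
\ge2^{-\lambda}e^{s\CS(\lambda)}-2^{-\a}.
\]
The right-hand side is unbounded in $s$, whereas
$\int_0^1a^{\lambda-1-\gamma}da<+\infty$. So one can fix $s$ and $a\in(0,1)$ with
$\E N_s(a)>a^{-\gamma}$. Write $\beta_j:=\beta_j(s)$ and $B:=\sum_j|\beta_j|$.

The map $t\mapsto\mu_t$ is weakly continuous and convergent, so its range is
tight. That is, $\omega(x):=\sup_t\mu_t\{|v|>x\}\to0$ as $x\to+\infty$. Let the
$X_j$ have law $\mu_t$, as after \eqref{rep}. The events
\[
\big\{j\le\nu_s,\ \ |\beta_j|\ge2a,\ \ |X_j|>x,\ \
|X_i|\le ax/B\text{ for all }i\le\nu_s,\ i\ne j\big\}\qquad(j\ge1)
\]
are disjoint, because on the $j$-th one $|\beta_jX_j|>2ax$ and
$\sum_{i\ne j}|\beta_iX_i|\le ax$. Each of them implies
$|\sum_i\beta_iX_i|>ax$. Hence
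\[
\omega(ax)\ge\mu_t\{|v|>x\}\;\E\big[N_s(a)\,(1-\omega(ax/B))^{\nu_s}\big].
\]
The expectation does not depend on $t$, and it tends to $\E N_s(a)>a^{-\gamma}$
as $x\to+\infty$. Taking the supremum over $t$, one finds $x_0$ such that
$x^\gamma\omega(x)\le(ax)^\gamma\omega(ax)$ for $x\ge x_0$. By iteration,
$x^\gamma\omega(x)\le x_0^\gamma$ for all $x>0$. As $\gamma<\a$ is arbitrary, the
lemma follows. \qed

\subsection{Proof of Lemma \ref{L2}}

(i) Put $u_t:=1-\vphi_t$ and $q_t(\xi):=\E[u_t(L\xi)u_t(R\xi)]$. Equation
\eqref{eq} reads $\partial_tu_t=(A-1)u_t-q_t$, and $A$ is a bounded operator on
bounded functions. Duhamel's formula gives
\[
w_t=u_t+\int_0^tT_sq_{t-s}\,ds.
\]
Since $p/2<\min(\a,1)$, Lemma \ref{L1} yields $|u_t(\xi)|\le C|\xi|^{p/2}$. As
$\E|LR|^{p/2}<+\infty$, it follows that $|q_t(\xi)|\le C|\xi|^p$, whence
$|T_sq_{t-s}(\xi)|\le Ce^{s\CS(p)}|\xi|^p$. This proves the bound in \eqref{W}.
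Moreover $u_t$ and $q_t$ converge pointwise and boundedly, so $w_t$ converges by
dominated convergence.

(ii) For $\Re z\ge0$ one has
$\Delta(z):=|e^{-z}-1+z|\le2\min(|z|,|z|^2)$. In particular,
$|z|\le C(\sqrt r+r)$ implies $\Delta(z)\le C'r$, with $C'$ depending only on
$C$. Let $d_t:=\vphi_t-1+w_t$. By \eqref{W},
\begin{equation}\label{d}
|\vphi_t-e^{-w_t}|\le|d_t|+C|\xi|^p.
\end{equation}
One has $d_0=0$ and
\[
\partial_td_t(\xi)+d_t(\xi)
=\E\big[\vphi_t(L\xi)\vphi_t(R\xi)-1+w_t(L\xi)+w_t(R\xi)\big].
\]
All of $\vphi_t$ and $e^{-w_t}$ have modulus at most one. So the expression in
brackets is bounded in modulus by
\[
|\vphi_t-e^{-w_t}|(L\xi)+|\vphi_t-e^{-w_t}|(R\xi)
+\Delta\big(w_t(L\xi)+w_t(R\xi)\big),
\]
and the last term is at most $C(|L|^p+|R|^p)|\xi|^p$. Together with \eqref{d},
this gives a constant $C_1$ such that
\[
|d_t|\le\int_0^te^{s-t}\big(A|d_s|+C_1|\xi|^p\big)\,ds.
\]
The function $\psi(\xi):=C_1|\xi|^p/|\CS(p)|$ satisfies
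$A\psi+C_1|\xi|^p=\psi$. Therefore $D(t):=\sup_\xi(|d_t|-\psi)^+$, which is at
most $2+2e^t$, obeys $D(t)\le2\int_0^tD(s)\,ds$. By Gronwall's lemma $D\equiv0$,
and \eqref{d} becomes
\[
|\vphi_t-e^{-w_t}|\le C|\xi|^p\qquad(t\ge0).
\]
Now let $\Phi_s(\xi):=\E\exp\{-\sum_jw(\beta_j(s)\xi)\}$. By \eqref{rep} and
\eqref{eigen},
\[
|\vphi_{t+s}-\Phi_s|\le T_s|\vphi_t-e^{-w}|
\le Ce^{s\CS(p)}|\xi|^p+T_s|e^{-w_t}-e^{-w}|.
\]
The last term vanishes as $t\to+\infty$, by bounded convergence. Thus
$\limsup_t|\vphi_t-\Phi_s|\le Ce^{s\CS(p)}|\xi|^p$ for every $s$. Consequently
$\vphi_t(\xi)$ is Cauchy as $t\to+\infty$, and its limit is $\lim_s\Phi_s(\xi)$.
The case $s=0$ shows that the limit is continuous at $\xi=0$, and L\'evy's
continuity theorem applies. \qed

\subsection{Proof of Lemma \ref{L3}}

Put $h(s):=e^{\a s}G(e^s)$. Then $h(s)\le e^{\a s}$, and
$h(s+r)\le e^{\a r}h(s)$ for $r\ge0$. Let $(Y_t)$ be the compound Poisson process
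of rate one whose jump law integrates a function $f$ to
$\E[|L|^\a f(-\log|L|)+|R|^\a f(-\log|R|)]$. By \eqref{T},
\[
e^{\a y}G_t(e^y)=\E\sum_j|\beta_j(t)|^\a h(y-\log|\beta_j(t)|)=\E h(y+Y_t).
\]
One has $\E e^{-zY_1}=e^{\CS(\a+z)}$ for $\Re z$ near $0$. So $Y_1$ has mean
$m:=-\CS'(\a)>0$ and finite variance $\sigma^2>0$, and it is non-lattice by
\eqref{nonlattice}. Let $g$ be the centred Gaussian density of variance
$\sigma^2$, and define the measures
\[
\eta_t(dz):=h(mt+z\sqrt t)\,dz.
\]
Condition (c) says that $\eta_t[0,a]\to ca$ for each $a>0$. By monotonicity, the
convergence in (c) is locally uniform in $a$, so it also gives
$\eta_t[-a,0]\to ca$. Thus (c) means that $\eta_t$ converges vaguely to $c\,dz$.

\medskip\noindent\textbf{Step 1: the kernel.}
Fix $\delta\in(0,1]$ and let $U$ be uniform on $[0,\delta]$, independent of
$(Y_t)$. The density of $(Y_t+U-mt)/\sqrt t$ is
\[
f_t(z):=\frac{\sqrt t}{\delta}\,
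\P\{mt+z\sqrt t-\delta\le Y_t\le mt+z\sqrt t\}.
\]
Stone's local limit theorem \cite{Stone} states that, for any non-lattice random
walk with mean $m$ and finite variance $\sigma^2$, one has $f_t\to g$ uniformly
on $\R$ along integer $t$. Conditioning on the tight increment
$Y_t-Y_{\lfloor t\rfloor}$ extends this to real $t$. Moreover
\begin{equation}\label{kernel}
f_t(z)\le C_\delta/(1+z^2)\qquad(t\ge1).
\end{equation}
For $|z|\le2$ this follows from the uniform convergence. For $|z|>2$, the event
defining $f_t(z)$ forces one of the independent variables $Y_{t/2}$ and
$Y_t-Y_{t/2}$ to deviate from its mean by at least $|z|\sqrt t/4$. By Chebyshev's
inequality this has probability at most $8\sigma^2/z^2$ for each of them. Given
its value, the other variable must fall in a prescribed interval of length
$\delta$, which has probability at most $C_\delta/\sqrt t$.

Now set
\[
J_t(y):=\E h(y+Y_t+U)=\int h(y+mt+z\sqrt t)f_t(z)\,dz
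=\int f_t(z-y/\sqrt t)\,\eta_t(dz).
\]
The inequality $h(s+r)\le e^{\a r}h(s)$ gives
\begin{equation}\label{sandwich}
e^{-\a\delta}J_t(y)\le\E h(y+Y_t)\le e^{\a\delta}J_t(y-\delta).
\end{equation}

\medskip\noindent\textbf{Step 2: bounds.}
Assume (a) or (c), and take $\delta=1$. Then $\eta_t[0,1]$ is bounded for large
$t$. Under (a), this follows from \eqref{sandwich}, since
$f_t(z-y/\sqrt t)\ge g(1)/2$ for $z\in[0,1]$ and large $t$. In other words, the
averages of $h$ over the intervals $[r,r+\sqrt{r/m}]$ are bounded for $r\ge r_0$.
Covering by consecutive intervals of this kind, and using the integrability of
$h$ on $(-\infty,r_0]$, one gets
\[
\int_r^{r+\ell}h(s)\,ds\le C(1+\ell+\sqrt{|r|})\qquad(r\in\R,\ \ell\ge0).
\]
In particular,
\begin{equation}\label{growth}
\int_n^{n+1}h(y+mt+z\sqrt t)\,dz\le C(1+|y|+|n|)^{1/2}
\qquad(t\ge1,\ y\in\R,\ n\in\mathbb Z).
\end{equation}
By \eqref{kernel}--\eqref{growth}, $\E h(y+Y_t)\le C(1+|y|)$ for $t\ge1$. The
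same bound holds for $t\le1$, because
$h(s)\le e^\a\int_{s-1}^sh\le C(1+|s|)$. This is the last assertion of the lemma.

Next fix any $\delta$ and $y$. The function $|f_t(z-y/\sqrt t)-g(z)|$ tends to
$0$ uniformly, and is at most $C_{\delta,y}/(1+z^2)$ for $t\ge1$. By
\eqref{growth}, $J_t(y)-\int g\,d\eta_t\to0$, and $\int g\,d\eta_t$ is bounded.
Letting $\delta\downarrow0$ in \eqref{sandwich}, one obtains
\begin{equation}\label{gauss}
\E h(y+Y_t)-\int g\,d\eta_t\longrightarrow0\qquad\text{for every }y\in\R.
\end{equation}

\medskip\noindent\textbf{Step 3: the equivalences.}
If (c) holds, then $\int g\,d\eta_t\to c$ by vague convergence and
\eqref{growth}, so \eqref{gauss} gives (b). Trivially (b) implies (a).

If (a) holds, then $\int g\,d\eta_t\to c$ by \eqref{gauss}. By \eqref{growth},
the family $(\eta_t)_{t\ge1}$ is vaguely relatively compact. Let $\eta$ be its
limit along some sequence $t\to+\infty$. For $x\in\R$, put $t':=t+x\sqrt t/m$ and
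$\theta:=\sqrt{t/t'}$, so that $\theta\to1$. A change of variable gives
\[
\int g\,d\eta_{t'}=\int\theta\,g(\theta(z-x))\,\eta_t(dz).
\]
Passing to the limit, again with \eqref{growth}, one finds
$\int g(z-x)\,\eta(dz)=c$ for every $x$. This says that the finite measures
$g(z)\eta(dz)$ and $cg(z)\,dz$ have the same two-sided Laplace transform. Hence
$\eta=c\,dz$, and (c) follows. \qed

\section{Further examples}\label{appB}

\textbf{The normalized tail can be unbounded.}
Assume (H1)--(H2) with $\a<2$. Let $\mu_0$ be symmetric with
$\mu_0\{|v|=e^{n^4}\}=\kappa ne^{-\a n^4}$ for $n\ge1$, where $\kappa$ is a
normalizing constant. Then
\[
e^{\a s}\mu_0\{|v|>e^s\}=\kappa\sum_{n^4>s}ne^{-\a(n^4-s)}
\]
is unbounded. Its integral over $[r,r+a\sqrt r]$ is $O(r^{1/4})$: the first term
of the sum contributes at most $\kappa n/\a$, and the others are negligible
because $(n+1)^4-n^4\ge4n^3$. So \eqref{M} holds with $c_1=c_2=0$. For symmetric
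data, $(L,R)$ may be replaced by $(|L|,|R|)$, and Theorem \ref{ThC} shows that
$\mu_t$ converges to $\delta_0$.

\medskip\noindent\textbf{For $\a=2$, hypothesis (H2) cannot be dropped.}
Let $\log|L|$ and $\log|R|$ be independent Gaussian variables with mean $-\log2$
and variance $(\log2)/2$, and give $L$ and $R$ independent fair signs. Then
$\CS(z)=2^{(1-z/2)^2}-1$, so (H1) and (H3) hold with $\a=2$. Since
$\CS'(2)=0$, Biggins's theorem \cite{Lyons}, by which $\P\{M>0\}>0$ requires
$\CS'(\a)<0$, gives $M=0$ almost surely.

Choose $a_t\uparrow+\infty$ such that $a_tM_t\to0$ in probability. Then choose
$x_1\ge2$ and $x_{n+1}\ge(n+1)x_n$, so sparse that at most $a_t$ of these points
lie in $[0,e^t]$. Let $\mu_0$ be symmetric, with $\mu_0\{|v|=x_n\}=x_n^{-2}$ and
the remaining mass at $0$. The function $x^2\mu_0\{|v|>x\}$ is at most $2$, tends
to $0$ along $(x_n)$, and has left limit at least $1$ at each $x_n$. So
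\eqref{claim} fails. On the other hand,
$\P\{\max_{j\le\nu_t}|X_j|>e^t\}\le2e^{-t}$. Given the weights, the sum
$\sum_j\beta_j(t)X_j\mathbf 1_{\{|X_j|\le e^t\}}$ is centred, with variance at
most $a_tM_t$. Hence $\mu_t$ converges to $\delta_0$.

\medskip\noindent\textbf{For $\a=1$, the condition on $b_t$ cannot be dropped.}
In the setting of Theorem \ref{ThC} with $\a=1$, let
$\mu_0(x,+\infty)=e/(x\log x)$ for $x\ge e$. Then \eqref{M} holds with ordinary
limits and $c_1=c_2=0$, which Theorem 2.3 of \cite{PR} states to be sufficient
for convergence. However, for $\xi>0$,
\[
\frac{\Im\vphi_0(\xi)}{\xi}\ge(\sin1)\int_{[0,1/\xi]}x\,\mu_0(dx)
-\frac{\mu_0(1/\xi,+\infty)}{\xi}.
\]
The right-hand side is bounded below and tends to $+\infty$ as $\xi\downarrow0$.
Since $Y_t\to+\infty$, Fatou's lemma gives
$b_t=\E[e^{Y_t}\Im\vphi_0(e^{-Y_t})]\to+\infty$. So $\mu_t$ does not converge.

\end{document}
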